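\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\Ol}{\mathcal{O}_{\lambda}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Filling coadjoint orbits by ellipsoids]{Filling coadjoint orbits of $U(n)$ by ellipsoids with few short axes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov width of a coadjoint orbit of $U(n)$ is the smallest gap $w$ between its distinct eigenvalues. We show that a ball of any capacity below $w$ can be stretched, in many directions and at arbitrary rates, until it exhausts the volume of the orbit. Let the orbit have complex dimension $D$ and be neither a projective space nor $\Gr(2,4)$. We give an explicit number $m<D$ such that a finite family of ellipsoids, each with at least $m$ axes smaller than $w$, embeds symplectically if and only if its total volume is less than that of the orbit. The other axes are unrestricted and the eigenvalues need not be rational. For a generic orbit $D=n(n-1)/2$, while $m\leq\lceil 30\,n^{0.43}\rceil$. The proof starts from the Gelfand-Tsetlin polytope and uses a sequence of degenerations to curves of positive genus.
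\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gromov's nonsqueezing theorem \cite{G} showed that volume does not decide which balls fit symplectically into a given manifold. The supremum of the capacities $\pi R^2$ of the balls that do fit is the \textbf{Gromov width}. A finer problem is to decide which ellipsoids
$$E(a_1,\ldots,a_D)=\Big\{z\in\bb{C}^D\ \Big|\ \sum_i \frac{\pi|z_i|^2}{a_i}\leq 1\Big\}$$
fit. We call the numbers $a_i$ the \textbf{axes}. The volume is $a_1\cdots a_D/D!$. Embeddings of closed ellipsoids are understood to be defined on a neighborhood.

We study this problem for the coadjoint orbit $\Ol$ of $U(n)$, the set of Hermitian matrices with eigenvalues $\lambda_1\geq\ldots\geq\lambda_n$, with its Kostant-Kirillov form. Let $v_1>v_2>\ldots$ be the distinct eigenvalues and $n_1,n_2,\ldots$ their multiplicities. Put
$$D=\sum_{i<j}n_in_j,\qquad w=\min_j\,(v_j-v_{j+1}),\qquad r=\max_j\,(n_j+n_{j+1}).$$
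The orbit has complex dimension $D$ and volume
$$\Vol\Ol=\prod_{\lambda_i>\lambda_j}\frac{\lambda_i-\lambda_j}{j-i}.$$
Pabiniak \cite{P1} proved that its Gromov width is at least $w$ when at most one eigenvalue is repeated, and removed this assumption in \cite{P2}. Caviedes Castro \cite{C} proved the matching upper bound. Grassmannians had been treated in \cite{KT,Lu}; for other groups see \cite{FLP,HL}.

Call an axis \textbf{short} if it is smaller than $w$. By the upper bound, an ellipsoid that embeds into $\Ol$ has at least one short axis. We prove that a modest number of short axes removes every obstruction except volume. Let $\sigma=0.7878\ldots$ be the solution of $2^{-\sigma}+3^{-\sigma}=1$, and put
$$m(\lambda)=\min\big\{\,D-1,\ \lceil 20\,r^{\sigma}D^{1-\sigma}\rceil\,\big\}.$$

\begin{theorem}\label{main}
Suppose that $\Ol$ is not a point, a projective space or the Grassmannian $\Gr(2,4)$. Let $E_1,\ldots,E_L\subset\bb{C}^D$ be ellipsoids, each with at least $m(\lambda)$ short axes. Their disjoint union embeds symplectically into $\Ol$ if and only if
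$$\Vol E_1+\ldots+\Vol E_L<\Vol\Ol .$$
\end{theorem}

\noindent The proof allows very short axes to count with a higher weight; see Remark \ref{weights}. Together with \cite{C}, the theorem gives a complete criterion for a large family of ellipsoids.

\begin{corollary}\label{cor}
For $\Ol$ as above, $m=m(\lambda)$ and any $b_{m+1},\ldots,b_D\geq a$, the ellipsoid $E(a,\ldots,a,b_{m+1},\ldots,b_D)$ embeds into $\Ol$ if and only if
$$a<w\qquad\text{and}\qquad a^m\,b_{m+1}\cdots b_D<D!\,\Vol\Ol .$$
\end{corollary}

The case $b_j=a$ is the computation of the Gromov width. For a generic orbit $r=2$, so $m(\lambda)\leq\lceil30\,n^{0.43}\rceil$. When $n$ is large, all but a vanishing fraction of the $n(n-1)/2$ axes can therefore be prescribed freely.

Two kinds of volume-filling ellipsoids were known. For integral $\lambda$, the ellipsoid $E(1,\ldots,1,D!\Vol\Ol)$ fills $\Ol$ up to arbitrarily small volume \cite{WN}; see also \cite{Ka}. It has a single long axis. Buse and Hind \cite{BH} proved that in a closed rational symplectic manifold volume is the only obstruction once the ratio of the largest to the smallest axis exceeds a constant. The constant given by their proof grows faster than exponentially with the dimension. Theorem \ref{main} needs no rationality and lets the smallest axis come arbitrarily close to the Gromov width.

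We do not determine the least possible value of $m(\lambda)$. Dimension counts for holomorphic spheres suggest that $r$ short axes are enough, but we have not proved this. For $\Gr(k,n)$, where $r=n$, we show that at least $n-1$ are needed, so there $m(\lambda)$ is optimal up to a factor of order $k^{1-\sigma}$.

The proof uses several known ideas. Guth \cite{Gu}, building on an observation of Polterovich, used a punctured torus to lengthen an axis at the expense of another; Hind \cite{Hi} refined this. In their solution of the ball packing problem in higher dimensions, OpenAI \cite{OA} showed how to use a handle without losing volume. Section \ref{handle} follows their method, and Lemma \ref{comparison} is a special case of their comparison lemma up to boundary conventions. We include full proofs because we need general ellipsoids. Section \ref{degen} adapts the degenerations of Kaveh \cite{Ka} and Witt Nystr\"om \cite{WN}. These tools produce one long axis. To obtain many, we first find a large simplex in the orbit, in the spirit of Fulger and Lozovanu \cite{FL}. We then trade long axes for medium ones along a binary tree, using a new cubic curve at each node and losing no volume.

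\textbf{Organization}. Section \ref{prelim} collects facts about toric domains and the Gelfand-Tsetlin polytope. Section \ref{handle} packs ellipsoids over a punctured torus, and Section \ref{degen} finds such models in affine varieties. Theorem \ref{main} is proved in Section \ref{mainproof}. Section \ref{examples} gives examples and discusses the hypotheses.

\section{Preliminaries}\label{prelim}
\subsection{Conventions}
Let $\bb{T}=\bb{R}/\bb{Z}$. On $\bb{C}^k$ put $p_j=\pi|z_j|^2$ and $\theta_j=\arg z_j/2\pi$, so that $\omega_{std}=\sum dp_j\wedge d\theta_j$. The moment map $\mu=(p_1,\ldots,p_k)$ has image the closed orthant $\bb{R}^k_+$. We regard functions of $p$ also as functions on $\bb{C}^k$. Put $\Delta(a)=\conv(0,a_1e_1,\ldots,a_ke_k)$, so that $E(a)=\mu^{-1}(\Delta(a))$, and write $E^\circ(a)$ for the interior of $E(a)$. For a polytope $P\subset\bb{R}^k$ of volume $|P|>0$, let $X_P=\Int P\times\bb{T}^k$ with the form $\sum dp_j\wedge d\theta_j$.

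We write $M\preceq M'$ if every compact subset of $M$ has a neighborhood that embeds symplectically into $M'$. This relation is transitive and is preserved when both forms are rescaled.

\subsection{Shaking}
The first lemma goes back to Traynor and Schlenk \cite{T,S}.

\begin{lemma}\label{planar}
Given $T,\delta>0$, there is a Hamiltonian isotopy $\phi_\tau$ of $\bb{C}$, $0\leq\tau\leq1$, such that for $\pi|z|^2\leq T$ we have $\pi|\phi_\tau(z)|^2\leq\pi|z|^2+\delta$ and $\phi_1(z)\notin[0,\infty)$.
\end{lemma}
\begin{proof}
Choose $\eta:\bb{T}\to\bb{R}$ with $\eta(0)=0$, $\eta'(0)=-1$ and $\eta'\leq\delta/2T$. Let $\chi(p)\in[0,1]$ vanish near $0$ and equal $1$ for $p\geq\pi\epsilon^2$. Run the Hamiltonian flow $\dot p=\chi\eta'$, $\dot\theta=-\chi'\eta$ for time $T$. It raises $p$ by at most $\delta/2$. It preserves the ray $\theta=0$, on which $\dot p=-\chi$, so the image of the disc misses $[\epsilon,\infty)$. Now translate by $-\epsilon$. For small $\epsilon$ this changes $p$ by at most $\delta/2$.
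\end{proof}

A \textbf{region} is a bounded convex subset of $\bb{R}^k_+$ that is open in $\bb{R}^k_+$. Its \textbf{shaking} $S_iP$ is obtained by replacing each chord parallel to $e_i$, of length $\ell$, by the segment $0\leq p_i<\ell$ on the same line. This is again a region, of the same volume, and its closure is a polytope if that of $P$ is. Shaking preserves inclusions. It also preserves the property $S_jP=P$, which says that $P$ is closed under decreasing $p_j$.

\begin{lemma}\label{shake}
Let $P_0\supset\ldots\supset P_J$ be regions with $S_iP_0=P_0$, and let $K_j\subset S_iP_j$ be compact. There is a Hamiltonian isotopy, compactly supported in $\mu^{-1}(P_0)$ and preserving $p_l$ for $l\neq i$, whose time-one map sends $\mu^{-1}(K_j)$ into $\mu^{-1}(P_j)$ for every $j$.
\end{lemma}
\begin{proof}
Write $p=(t,p')$ with $t=p_i$. We may assume $K_0\supset K_1\supset\ldots$. Choose $\delta>0$ and smooth functions $g_j(p')$, with $g_0=0$, such that
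$$(g_j(p')+t',\,p')\in P_j\quad\text{whenever }(t,p')\in K_j\text{ and }0\leq t'\leq t+\delta.$$
Locally in $p'$ a constant $g_j$ will do. The condition is convex in $g_j$, so a partition of unity gives a global choice.

On the slit domain $\{z_i\notin[0,\infty)\}$ take $\theta_i\in(0,1)$. With the appropriate sign, the Hamiltonian $\theta_i\,g(p')$ adds $g(p')$ to $t$ in unit time and fixes $\theta_i$ and $p'$. Let $\iota_j$ be the map $\phi_1$ of Lemma \ref{planar} in the variable $z_i$, followed by this flow for $g=g_j$. It sends $\mu^{-1}(K_j)$ into $\mu^{-1}(P_j)$.

Cutting off $\phi_\tau$ gives a map $\psi_0$, supported in $\mu^{-1}(P_0)$, that equals $\iota_0$ on $\mu^{-1}(K_0)$. On $\mu^{-1}(K_{j+1})$, the flow for $g=g_{j+1}-g_j$ joins $\iota_j$ to $\iota_{j+1}$, and by convexity it stays in the slit part of $\mu^{-1}(P_j)$. Cut it off there to obtain $\psi_{j+1}$. Take all cutoffs invariant under rotation of the other coordinates. Then $\psi_j\cdots\psi_0=\iota_j$ on $\mu^{-1}(K_j)$, and the later maps preserve $\mu^{-1}(P_j)$. So $\psi_J\cdots\psi_0$ is the required map.
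\end{proof}

\subsection{The Gelfand-Tsetlin polytope}
Let $\cc{P}$ be the set of arrays $(x_{ij})_{1\leq i\leq j\leq n}$ with
$$x_{ii}=\lambda_i,\qquad x_{i,j-1}\geq x_{ij}\geq x_{i+1,j}\quad(i<j).$$
The entry $x_{ij}$ is constant if $\lambda_i=\lambda_j$. The other $D$ entries, which we call free, make $\cc{P}$ a polytope in $\bb{R}^D$. The Gelfand-Tsetlin system identifies an open subset of full measure in $\Ol$ symplectically with $X_{\cc{P}}$ \cite{GS,P2}.

\begin{lemma}\label{GT}
The polytope $\cc{P}$ contains a segment of length $w$ in each coordinate direction, and a translate of the cube $[0,w/r]^D$.
\end{lemma}
\begin{proof}
Fix a free entry $(i,j)$. Put $x_{ab}=\lambda_a$ if $a\leq i$ and $b\leq j$, and $x_{ab}=\lambda_b$ otherwise. This array lies in $\cc{P}$, and stays there when $x_{ij}$ alone is moved through $[\lambda_j,\lambda_i]$.

For the cube, put $\bar\lambda_i=-(a+b)$, where $\{a,\ldots,b\}$ is the block of indices of the eigenvalue $\lambda_i$. The gaps of $\bar\lambda$ are the numbers $n_j+n_{j+1}$. The array for $\bar\lambda$ with free entries $x_{ij}=-(i+j)$ satisfies each inequality involving a free entry with slack at least $1$. So the polytope of $\bar\lambda$ contains a unit cube. The sequence $\lambda-\frac wr\bar\lambda$ is nonincreasing and constant on the blocks. Adding any one of its arrays to $\frac wr$ times that cube gives a cube in $\cc{P}$.
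\end{proof}

\section{Ellipsoids over a punctured torus}\label{handle}
\subsection{Models}
Let $U$ be an oriented once-punctured torus and let $B$ be open in $\bb{R}^k_+$. Let $\beta$ be a one-form on $U\times B$ whose restrictions $\beta_p$ to $U\times\{p\}$ have $d\beta_p>0$. The \textbf{model} $M(\beta)$ is $U\times\mu^{-1}(B)$ with the form $\omega_{std}+d\beta$. The top power of this form is $(k+1)\,\omega_{std}^k\wedge d\beta_p$, so it is symplectic. The \textbf{area function} of the model is $p\mapsto\int_Ud\beta_p\in(0,\infty]$.

\begin{lemma}\label{models}
If the area function of $M(\beta)$ is at most that of $M(\beta')$ on $B$, then $M(\beta)\preceq M(\beta')$.
\end{lemma}
\begin{proof}
Let $C\subset U$ be a large compact torus with one hole. Exhaust $U$ by a smooth, strictly increasing family of such subsurfaces, starting from a spine. For each $p$, exactly one of them has $d\beta'_p$-area equal to $\int_Cd\beta_p$, and it depends smoothly on $p$. Moser's theorem gives a smooth family of embeddings $j_p:C\to U$ for which $j_p^*\beta'_p-\beta_p$ is closed.

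Since $\partial C$ is connected, every class in $H^1(C;\bb{R})$ is represented by a closed form $\nu$ supported in $\Int C$, which we choose linearly in the class. Precomposing $j_p$ with the time-one flow of the field $X$ with $\iota_Xd\beta_p=\nu$ adds $[\nu]$ to the class of $j_p^*\beta'_p-\beta_p$. So we can make this form exact for all $p$.

With $J(x,p)=(j_p(x),p)$ we then have $J^*\beta'-\beta=df+\sum\rho_i\,dp_i$ for smooth functions $f,\rho_i$ on $C\times B$. The embedding $(x,z)\mapsto(j_p(x),(e^{2\pi i\rho_l}z_l)_l)$ pulls $\beta'+\sum p_i\,d\theta_i$ back to $\beta+\sum p_i\,d\theta_i+d(f+\sum p_i\rho_i)$. Hence it is symplectic.
\end{proof}

For $\delta>0$, let $\Sigma$ be a punctured torus made of a compact core of area $\delta$ and a cylinder $[\delta,\infty)\times\bb{T}$ with area form $dy\wedge dq$. Set $y=\delta$ on the core. If $A>\delta$ is smooth on $B$, then
$$W_\delta(A)=\{(x,z)\in\Sigma\times\mu^{-1}(B)\mid y(x)<A(z)\}$$
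is a model with area function $A$. To see this, identify the surfaces $\{y<t\}$ with $U$ smoothly in $t$. For a region $\Omega\subset\bb{R}^{k+1}_+$ with $S_{k+1}\Omega=\Omega$, put
$$W_\delta(\Omega)=\{(x,z)\in\Sigma\times\bb{C}^k\mid(\mu(z),y(x))\in\Omega\},\qquad\Omega_t=\{p\mid(p,t)\in\Omega\}.$$

\begin{lemma}\label{shakeW}
For $i\leq k$ we have $W_\delta(S_i\Omega)\preceq W_\delta(\Omega)$.
\end{lemma}
\begin{proof}
Let $K\subset S_i\Omega$ be compact and choose $\epsilon>0$ with $K+\epsilon e_{k+1}\subset S_i\Omega$. For $j\geq1$ put $P_j=\Omega_{j\epsilon}$, and let $K_j\subset S_iP_j$ be the projection of the part of $K$ where $(j-1)\epsilon\leq y\leq j\epsilon$. Let $P_0$ be a large cube. If $\psi$ is the map of Lemma \ref{shake}, then $\mathrm{id}\times\psi$ sends the points lying over $K$ into $W_\delta(\Omega)$.
\end{proof}

\subsection{Comparison}
In this subsection $P=\{p\in\bb{R}^k_+\mid\langle\nu_j,p\rangle\leq1\text{ for all }j\}$, for finitely many vectors $\nu_j$ with strictly positive entries. Let $P^\circ$ be the region where these inequalities are strict, and let $F=\mu^{-1}(P^\circ)$. We write PL for piecewise linear.

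\begin{lemma}[cf. {\cite[Section 2]{OA}}]\label{comparison}
Let $A>0$ be concave and PL on $P$. Let $h\geq0$ be convex and PL, and zero at all vertices of $P$ other than $0$. If $\int_Ph<\int_PA$, there are $\epsilon>0$, a continuous function $G$ on $P$ and a compactly supported Hamiltonian diffeomorphism $\psi$ of $F$ such that
$$(G+A)\circ\psi\geq G+h+\epsilon\quad\text{on }F.$$
\end{lemma}
\begin{proof}
For a concave PL function $f$ on $P$, write $p=(t,p')$ with $t=p_i$, and let
$$S_if(t,p')=\max_a\,\min\{f(a,p'),f(a+t,p')\}$$
be its decreasing rearrangement along the chords parallel to $e_i$. It is again concave and PL. The operator $S=S_k\cdots S_1$ preserves order, integrals and minima, commutes with adding constants, and satisfies $Sf(0)=\max f$. In particular it does not increase distances in the supremum norm.

\emph{Step 1: the function $G$.} Put $\vartheta=\int h/\int A<1$ and $b=h(0)$. For $0<\kappa<1$ define
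$$T(G)=S(\kappa G+\vartheta A)-h.$$
This contraction preserves the set of concave PL functions with mean zero and $G\geq-b$. Indeed $T(G)$ is concave, so it suffices to check the lower bound at the vertices. At $0$ we have $T(G)=\max(\kappa G+\vartheta A)-b\geq-b$. At the other vertices $h=0$, so $T(G)\geq-\kappa b$.

A nonnegative concave function on $P$ is at most $k+1$ times its mean, so $|G|\leq kb$ on this set. Therefore
$$S(G+A)\geq G+h+(1-\vartheta)\min A-(1-\kappa)kb-\|T(G)-G\|_\infty.$$
Taking $\kappa$ close to $1$ and then $G=T^j(0)$ with $j$ large gives $S(G+A)\geq G+h+2\epsilon$ for some $\epsilon>0$.

\emph{Step 2: the map $\psi$.} It is enough to show the following: for each concave PL $f$, each $i$ and each $\epsilon'>0$, there is a compactly supported Hamiltonian $\psi_i$ with $f\circ\psi_i\geq S_if-2\epsilon'$. We then apply this to $G+A$, $S_1(G+A)$, \ldots\ in turn and take $\psi=\psi_1\cdots\psi_k$.

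At the outer end of a chord, $S_if$ equals the minimum of $f$ on that chord. For small $\delta$, the required inequality therefore holds outside
$$K=\{p\in P\mid p+\delta e_i\in P\}$$
for any map that preserves $p'$. The set $K$ is a compact subset of $P^\circ$ because the $\nu_j$ are strictly positive. For $j\geq0$ put
$$t_j=\min f+(j-1)\epsilon',\quad P_j=\{p\in P^\circ\mid f>t_j\},\quad K_j=\{p\in K\mid S_if\geq t_{j+1}\}.$$
If $(t,p')\in K_j$, then $f\geq t_{j+1}$ on an interval of length $t$ in a chord of length greater than $t$. So $f>t_j$ on a longer interval, which means $K_j\subset S_iP_j$. Let $\psi_i$ be given by Lemma \ref{shake}. For $z$ over $K$, take the largest $j$ with $\mu(z)\in K_j$. Then $f(\psi_i(z))>t_j>S_if(z)-2\epsilon'$.
\end{proof}

\subsection{The packing}
\begin{proposition}\label{pack}
Let $\Omega=S_{k+1}\Omega\subset\bb{R}^{k+1}_+$ be a region whose closure is a polytope, and suppose $\overline{\Omega_0}\supset\Delta(c)$. Let $E_l=E(a^l_1,\ldots,a^l_k,b^l)$, $1\leq l\leq L$, satisfy $a^l_i<c_i$ and $\sum\Vol E_l<|\Omega|$. Then their disjoint union embeds into $W_\delta(\Omega)$ for some $\delta>0$.
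\end{proposition}
\begin{proof}
Shaking preserves the hypotheses. By Lemma \ref{shakeW} we may assume $S_i\Omega=\Omega$ for all $i$. Then $\Omega=\{0\leq y<A_0(p)\}$ for a positive concave PL function $A_0$ on $\Omega_0$, and $\Omega_0$ is defined in the orthant by inequalities $\langle\nu_j,p\rangle<1$ with $\nu_j\geq0$. Slightly increasing all entries of the $\nu_j$ gives a polytope $P\subset\Omega_0$ as in the last subsection, with $\Delta(a^l)\subset P^\circ$ and $\int_PA_0>\sum\Vol E_l$.

Put $h_l=b^l\max\{0,1-\sum_i p_i/a^l_i\}$, so that $\int_P h_l=\Vol E_l$. Apply Lemma \ref{comparison} to $A_0$ and $h=\sum h_l$, and approximate uniformly by smooth functions. We obtain $\psi$ and smooth functions $A,H_0,\ldots,H_L$ on $P$ with
\begin{equation}\label{gap}
0<A<A_0,\qquad H_l-H_{l-1}>h_l,\qquad(H_0+A)\circ\psi>H_L.
\end{equation}
Take $0<\delta<\min A$. Since $W_\delta(A)\subset W_\delta(\Omega)$, by Lemma \ref{models} it suffices to embed the ellipsoids into one model over $P^\circ$ with area function $A$.

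\emph{Step 1: a convenient model.} On $\widetilde W=\bb{R}\times(0,1)\times F$, with the form $dy\wedge dq+\omega_{std}$, each smooth $f(p)$ defines a symplectomorphism
$$\tau_f(y,q,z)=\big(y+f(p),\ q,\ (e^{-2\pi iq\,\partial_lf(p)}z_l)_l\big),$$
and $\tau_f\tau_g=\tau_{f+g}$. Let $M$ be the union of $\widetilde W/\tau_A$ and the band $(0,\delta)\times\bb{T}\times F$, glued along $(0,\delta)\times(0,1)\times F$.

To see that $M$ is a model, let $U$ be the torus $\bb{T}^2\ni(s,q)$ with the slit $[\frac12,1]\times\{0\}$ removed. Choose $\rho(s,p)>0$, periodic in $s$, with $\rho=2\delta$ for $s\in[0,\frac12]$ and $\int_0^1\rho\,ds=A(p)$. Choose a periodic $e(s)$ with $e'=2\delta$ on $[0,\frac12]$. Then
$$\beta=q\,(e'-\rho)\,ds+e\,dq\qquad(0<q<1)$$
extends smoothly to $U\times P^\circ$, and $d\beta_p=\rho\,ds\wedge dq$. Put $f_s(p)=\int_0^s\rho$. The map $(s,q,z)\mapsto\tau_{f_s}(0,q,z)$ pulls $y\,dq+\sum p_i\,d\theta_i$ back to $-q\rho\,ds+\sum p_i\,d\theta_i$ modulo an exact form. So it identifies the part $q\neq0$ of $M(\beta)$ with $\widetilde W/\tau_A$. The part $0<s<\frac12$ is the band, with $y=2\delta s$. Thus $M\cong M(\beta)$.

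\emph{Step 2: twisting in the band.} Let $\psi_y$, $0\leq y\leq\delta$, be an isotopy from the identity to $\psi$. Take it generated by compactly supported Hamiltonians $K_y$, with $\iota_{X_y}\omega_{std}=-dK_y$, that vanish for $y$ near $0$ and $\delta$. Then
$$\Theta(y,q,z)=\big(y,\ q+K_y(\psi_y(z)),\ \psi_y(z)\big)$$
is a symplectomorphism of the band. Put $\Psi(y,q,z)=(y,q,\psi(z))$ and $\gamma=\Psi^{-1}\tau_A$. The map $\gamma$ raises $y$ by at least $\min A$, and $\{0\leq y<A\circ\psi\}$ is a fundamental domain for its action on $\widetilde W$.

Map this domain to $M$ by $\Theta$ for $y<\delta$ and by $\Psi$ for $y\geq\delta$. This map is injective and symplectic. It is the inclusion near $y=0$, and $\Psi\gamma=\tau_A$. Hence it descends to a symplectic embedding $\widetilde W/\gamma\to M$.

\emph{Step 3: the layers.} By \eqref{gap},
$$\gamma\{y>H_0\}=\{y>(H_0+A)\circ\psi\}\subset\{y>H_L\}\subset\{y>H_0\}.$$
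So $\{H_0<y<H_L\}$ is disjoint from all its translates under nonzero powers of $\gamma$, and embeds into $\widetilde W/\gamma$. It contains the disjoint layers $\{H_{l-1}<y<H_l\}$. The $l$-th layer is the image of $\{0<y<H_l-H_{l-1}\}$ under $\tau_{H_{l-1}}$. Since $H_l-H_{l-1}>h_l$ on the compact set $P$, Lemma \ref{planar} applied to the last coordinate embeds $E_l$ into it.
\end{proof}

\section{Degeneration to a point or a curve}\label{degen}
Normalize $d^c$ by $d^c\log|z|^2=d\theta$. Let $Y$ be a smooth connected affine variety of dimension $D$. Let $\varphi$ be a smooth strictly plurisubharmonic function on $Y$ that is proper and bounded below, and give $Y$ the form $dd^c\varphi$. Put
$$V_N=\{f\in\cc{O}(Y)\mid|f|^2e^{-N\varphi}\text{ is bounded}\}.$$
These spaces increase with $N$, contain $1$, and satisfy $V_NV_{N'}\subset V_{N+N'}$. We assume that they are finite-dimensional, that their union is $\cc{O}(Y)$, and that $\vol(Y)=\lim\dim V_N/N^D$ exists.

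Let $u_1,\ldots,u_k\in\cc{O}(Y)$ have a connected common zero set $Z$, along which their differentials are independent, and let $I$ be the ideal they generate. A nonzero $f\in\cc{O}(Y)$ has a leading form in some
$$I^d/I^{d+1}=\bigoplus_{|\alpha|=d}\cc{O}(Z)\,u^\alpha.$$
Its \textbf{leading term} $g\,u^{\alpha(f)}$ is the term of this form with the lexicographically smallest exponent. Leading terms are multiplicative. Let $V_{N,\alpha}\subset\cc{O}(Z)$ consist of $0$ and the leading coefficients $g$ of those $f\in V_N$ with $\alpha(f)=\alpha$. These are vector spaces, and $\sum_\alpha\dim V_{N,\alpha}=\dim V_N$. Define the \textbf{reach} of $u_i$ as
$$\ell_i=\sup\{d/N\mid\alpha(f)=de_i\text{ for some }f\in V_N\}>0.$$

\begin{example}\label{toric}
Let $P\subset\bb{R}^D$ be a polytope, translated so that $0\in\Int P$. Take $Y=(\bb{C}^*)^D$ and $\varphi=\log\sum_v\prod_i|z_i|^{2v_i}$, where $v$ runs over the vertices. Then $Y\cong X_P$, the space $V_N$ is spanned by the monomials with exponent in $NP$, and $\vol(Y)=|P|$.

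Suppose $P$ contains a translate of $c$ times the Newton polytope of $f$. For $c'<c$, it contains a translate of $c'$ times that polytope in its interior. So for all large $N$, the space $V_N$ contains a monomial times $f^{\lfloor c'N\rfloor}$. For $f=u_i$ this gives $\ell_i\geq c$.
\end{example}

Choose a basis of $V_N$ whose leading coefficients form bases of the spaces $V_{N,\alpha}$. On $Z\times(\bb{C}^*)^k$ put
$$\varphi_N=\frac1N\log\sum|g\,u^\alpha|^2,$$
where the sum is over the leading terms of this basis. For large $N$, the space $V_N$ contains $1$, the $u_i$ and generators of $\cc{O}(Y)$. Then $\varphi_N$ is strictly plurisubharmonic.

\begin{lemma}\label{transfer}
For large $N$ and $0<\kappa<1$ we have $(Z\times(\bb{C}^*)^k,\ \kappa\,dd^c\varphi_N)\preceq Y$.
\end{lemma}
\begin{proof}
A closed submanifold of a Stein manifold is a holomorphic retract of a neighborhood \cite{DG}. Such a retraction, together with $u$, identifies a neighborhood of $Z$ in $Y$ with a neighborhood of $Z\times\{0\}$ in $Z\times\bb{C}^k$. Put $\nu_i=1+\epsilon^i$ with $\epsilon$ small, and $\Phi_t(x,u)=(x,(t^{\nu_i}u_i)_i)$. For each basis element $f$, the function $t^{-\langle\nu,\alpha(f)\rangle}f\circ\Phi_t$ tends to the leading term of $f$ as $t\to0$, uniformly on compact sets. So the functions
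$$\varphi^t=\frac1N\log\sum_f\big|t^{-\langle\nu,\alpha(f)\rangle}f\big|^2$$
are strictly plurisubharmonic on $Y$, and $\varphi^t\circ\Phi_t\to\varphi_N$ smoothly on compact sets.

Let $K\subset Z\times(\bb{C}^*)^k$ be compact and let $\chi$ be a cutoff equal to $1$ near $K$. For small $t$, the function $\varphi_N+\chi\cdot(\varphi^t\circ\Phi_t-\varphi_N)$ is strictly plurisubharmonic. Moser's isotopy between the two K\"ahler forms is then close to the identity. It embeds a neighborhood of $K$, with the form $dd^c\varphi_N$, into $(Y,dd^c\varphi^t)$.

Finally $\varphi^t-\varphi$ is bounded above, so $\varphi-\kappa\varphi^t\to+\infty$ at infinity. For a large constant $C$, a regularized maximum of $\kappa\varphi^t+C$ and $\varphi$ equals the former on a prescribed compact set and the latter outside a larger one. Moser's argument with compact support gives $(Y,\kappa\,dd^c\varphi^t)\preceq(Y,dd^c\varphi)$.
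\end{proof}

\begin{proposition}\label{key}
\emph{(a)} Let $Z$ be a point. If $0<c_i<\ell_i$ and $v<\vol(Y)$, there is a polytope $P\supset\Delta(c)$ with $|P|>v$ and $X_P\preceq Y$.

\emph{(b)} Let $Z$ be a curve of positive genus. Consider finitely many ellipsoids $E(a_1,\ldots,a_{D-1},b)$, each with $a_i<\ell_i$ for all $i\leq D-1$. If their total volume is less than $\vol(Y)$, their disjoint union embeds into $Y$.
\end{proposition}
\begin{proof}
Put $\Gamma_N=\conv\{\alpha/N\mid V_{N,\alpha}\neq0\}$. Taking powers shows that $\Gamma_N\supset\Delta(c)$ for large $N$ whenever $c_i<\ell_i$. In case (a) let $Q_N=\Gamma_N$. In case (b) let
$$Q_N=\conv\{(\alpha,j)/N\mid j\in\bb{Z},\ 0\leq j<\dim V_{N,\alpha}\}.$$
There the powers of a function that is nonconstant on $Z$ show that $\dim V_{N,0}$ grows at least linearly. So in both cases, for large $N$, the polytope $Q_N\subset\bb{R}^D$ contains a cube of some fixed side $\epsilon$. Since $NQ_N$ contains at least $\dim V_N$ lattice points,
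$$\dim V_N\leq\big|NQ_N+[0,1]^D\big|\leq(N+1/\epsilon)^D|Q_N|.$$
Hence $\liminf|Q_N|\geq\vol(Y)$.

In case (a), $((\bb{C}^*)^D,dd^c\varphi_N)\cong X_{Q_N}$. By Lemma \ref{transfer} we can take $P=\kappa Q_N$ with $N$ large and $\kappa$ close to $1$.

In case (b), enlarge the ellipsoids slightly to absorb the factor $\kappa$. It then suffices to embed them into $(Z\times(\bb{C}^*)^k,dd^c\varphi_N)$ for a large $N$, where $k=D-1$. Let $A$ be the function on $\Int\Gamma_N$ whose graph is the upper boundary of $Q_N$. By Proposition \ref{pack}, the ellipsoids embed into $W_\delta(\Omega)$ for $\Omega=\{p\in\Int\Gamma_N,\ 0\leq y<A(p)\}$. Their compact image lies in a model $W_\delta(A')$ with $A'\leq A$ smooth. By Lemma \ref{models}, it remains to find in $Z\times(\bb{C}^*)^k$ a model over $\Int\Gamma_N$ with area function at least $A$.

Put $\xi_i=\log|u_i|^2$, and let $b_\alpha=\sum|g|^2$, summed over the chosen basis of $V_{N,\alpha}\neq0$. Then $\varphi_N=\frac1N\log\sum_\alpha b_\alpha(x)e^{\langle\alpha,\xi\rangle}$. Remove the finitely many zeros of the $b_\alpha$ from $Z$ to get $Z^\circ$. For each $x\in Z^\circ$, the map $\xi\mapsto p=\partial_\xi\varphi_N$ is a diffeomorphism onto $\Int\Gamma_N$. In the coordinates $(x,p,\theta)$ we have $d^c\varphi_N=\sum p_i\,d\theta_i+\beta$, where
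$$\beta_p=d^c\varphi_p,\qquad\varphi_p(x)=\min_\xi\big(\varphi_N(x,\xi)-\langle p,\xi\rangle\big).$$
The form $dd^c\varphi_p$ is positive, because its coefficient is a Schur complement in the Levi form of $\varphi_N$. Since the genus is positive, cutting $Z^\circ$ along finitely many curves leaves a once-punctured torus of full measure. We obtain a model with area function $\int_{Z^\circ}dd^c\varphi_p$.

Write $(p,A(p))=\sum t_\alpha(\alpha,\dim V_{N,\alpha}-1)/N$ as a convex combination. A maximum is at least an average, so $\varphi_p\geq\frac1N\sum t_\alpha\log b_\alpha$. By Stokes' theorem, the total mass of $dd^c\varphi_p$ is the sum over the punctures of the limiting slopes of the circular means of $\varphi_p$. These means are convex functions of $-\log|\zeta|^2$, where $\zeta$ is a local coordinate, so the limiting slopes respect pointwise inequalities. The slope of $\log b_\alpha$ at a puncture is the largest pole order there of an element of $V_{N,\alpha}$. These orders define a divisor whose space of sections contains $V_{N,\alpha}$, so their sum is at least $\dim V_{N,\alpha}-1$. Hence $\int_{Z^\circ}dd^c\varphi_p\geq A(p)$.
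\end{proof}

\section{Proof of the main theorem}\label{mainproof}
Throughout this section $\Ol$ is as in Theorem \ref{main}. Then $r\leq D-1$. For two distinct eigenvalues this is the inequality $(n_1-1)(n_2-1)\geq2$. For three or more it follows from $D\geq n_jn_{j+1}+n_j+n_{j+1}$. In particular $D\geq3$.

Call a sequence $c_1\leq\ldots\leq c_{D-1}$ \textbf{sufficient} if the following holds. Every finite family of ellipsoids $E(a_1,\ldots,a_D)$, each with $a_i<c_i$ for $i\leq D-1$, embeds disjointly into $\Ol$ provided its total volume is less than $\Vol\Ol$.

\subsection{Two sufficient sequences}
\begin{lemma}\label{first}
The constant sequence $c_i=w$ is sufficient.
\end{lemma}
\begin{proof}
View $\Ol$ as a flag variety. Let $H_j$ be the line bundles pulled back from the Pl\"ucker embeddings of the Grassmannians onto which it projects, and put $w_j=v_j-v_{j+1}$. For invariant metrics, the symplectic form is the curvature of $\sum w_jH_j$. The bundle $H=\sum H_j$ is very ample, and the canonical class is $K=-\sum(n_j+n_{j+1})H_j$.

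Choose nonzero sections $s_j$ of $H_j$. Let $Y$ be the complement of their zero sets, with $\varphi=-\sum w_j\log\|s_j\|^2$. Dividing by powers of the $s_j$ places $V_N$ between the spaces of sections of $\sum\lfloor Nw_j\rfloor H_j$ and $\sum\lceil Nw_j\rceil H_j$. So the assumptions of Section \ref{degen} hold, and $\vol(Y)=\Vol\Ol$ by Weyl's dimension formula.

Let $u_1,\ldots,u_{D-1}$ be general sections of $H$ divided by $\prod s_j$. Then $u_i^{\lfloor Nw\rfloor}\in V_N$, so $\ell_i\geq w$. By Bertini's theorem these sections cut out a smooth connected curve transversally. Its genus $g$ is positive, because
$$2g-2=\sum_j(D-1-n_j-n_{j+1})\,H_j\cdot H^{D-1}\geq0.$$
Now apply Proposition \ref{key}(b).
\end{proof}

The next lemma converts the small cube of Lemma \ref{GT} into a large simplex. For products of curves, such a simplex was found in \cite{FL}.

\begin{lemma}\label{fat}
If $0<c_j<w\max\{1,j/r\}$ for $1\leq j\leq D$ and $v<\Vol\Ol$, there is a polytope $P\supset\Delta(c)$ with $|P|>v$ and $X_P\preceq\Ol$.
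\end{lemma}
\begin{proof}
Take $Y=X_{\cc{P}}$ as in Example \ref{toric} and put $\zeta_i=z_i-1$. Let $u_1,\ldots,u_D$ be general linear forms in $\zeta$. Then $Z$ is a point, and $\Lambda_j=\{u_1=\ldots=u_{j-1}=0\}$ meets each coordinate subspace of dimension $j-1$ in $\zeta$-space only at $0$. By Proposition \ref{key}(a) it suffices to show $\ell_j\geq w\max\{1,j/r\}$.

Let $\cc{L}^d_N$ be the space of degree $d$ Taylor terms at $\zeta=0$ of those elements of $V_N$ that vanish to order at least $d$. We have $\cc{L}^d_N\cc{L}^{d'}_{N'}\subset\cc{L}^{d+d'}_{N+N'}$. We claim that $\ell_j\geq d/N$ if $\cc{L}^d_N$ has no common zero on $\Lambda_j\setminus\{0\}$.

In that case $\bb{C}[\Lambda_j]$ is a finite graded module over the algebra generated by the restrictions of $\cc{L}^d_N$. Choose finitely many homogeneous generators. They are restrictions of forms in $\zeta$, which all lie in some $V_{N_0}$. So for every $M$, the monomial $u_j^M$ is the restriction to $\Lambda_j$ of a form in $\cc{L}^M_{N'}$, where $N'=N\lfloor M/d\rfloor+N_0$. The lexicographically smallest term of that form is $u_j^M$. Letting $M\to\infty$ proves the claim.

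Now use Lemma \ref{GT} and Example \ref{toric}, noting that monomials in $z$ equal $1$ at $\zeta=0$. If $c<w$, $N$ is large and $d=\lfloor cN\rfloor$, the segments give $\zeta_i^d\in\cc{L}^d_N$ for all $i$. Hence $\ell_j\geq w$. If instead $c<w/r$, the cube gives $\prod_{i\in J}\zeta_i^d\in\cc{L}^{jd}_N$ for every set $J$ of $j$ indices. A common zero of these products has fewer than $j$ nonzero coordinates, so it does not lie on $\Lambda_j\setminus\{0\}$. Hence $\ell_j\geq jw/r$.
\end{proof}

The remaining constructions use one particular curve. On $(\bb{C}^*)^D$ put
\begin{equation}\label{cubic}
u_1=z_{D-1}^2-z_D^3-1,\qquad u_i=z_{i-1}-1\quad(2\leq i\leq D-1).
\end{equation}
These functions cut out a smooth curve of genus one transversally. By Example \ref{toric}, if $P\supset\Delta(d_1,\ldots,d_{D-2},2x,3x)$, then in $X_P$
\begin{equation}\label{reach}
\ell_1\geq x,\qquad\ell_i\geq d_{i-1}\quad(2\leq i\leq D-1).
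\end{equation}

\begin{lemma}\label{second}
If $D\geq3r$, the sequence $c_i=w\max\{1,(i-1)/r\}$ is sufficient.
\end{lemma}
\begin{proof}
We have $(D-1)/r\geq2$ and $D/r\geq3$. So for any $\kappa<1$, Lemma \ref{fat} gives a polytope
$$P\supset\kappa\,\Delta(c_2,\ldots,c_{D-1},2w,3w)$$
with $|P|>\kappa\Vol\Ol$ and $X_P\preceq\Ol$. By \eqref{reach}, $\ell_i\geq\kappa c_i$ for all $i$. For a given family of ellipsoids take $\kappa$ close to $1$ and apply Proposition \ref{key}(b).
\end{proof}

\subsection{Trading a long axis}
\begin{lemma}\label{move}
Let $b\geq6x$, $R>0$ and $d=(d_1,\ldots,d_{D-3})$. Then
$$E^\circ(x,b,d,R)\preceq E^\circ\Big(2x,\,3x,\,d,\,\frac{b}{6x}R\Big),$$
and the two ellipsoids have the same volume.
\end{lemma}
\begin{proof}
Put $R'=bR/6x\geq R$ and $P=\Delta(d,R',2x,3x)$. After reordering coordinates, the ellipsoid on the right contains $X_P$, which has the same volume. By \eqref{reach}, the reaches of the functions \eqref{cubic} are at least $(x,d,R')$. Proposition \ref{key}(b) embeds $E(\kappa x,\kappa d,\kappa R,\kappa b)$ into $X_P$ for every $\kappa<1$.
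\end{proof}

Thus the axes $x,b$ may be replaced by $2x,3x$, with the surplus volume stored in $R$. Since $x^{-\sigma}=(2x)^{-\sigma}+(3x)^{-\sigma}$, the two new axes together carry the weight $x^{-\sigma}$ of the old one.

\begin{lemma}\label{tree}
Let $w=c_1\leq\ldots\leq c_{D-1}$, and suppose that $E(a)$ satisfies
\begin{equation}\label{budget}
\sum_{a_i<w}a_i^{-\sigma}\ \geq\ \sum_{i=1}^{D-1}(6/c_i)^\sigma.
\end{equation}
Then $E^\circ(a)\preceq E^\circ(a')$ for an ellipsoid of the same volume with $a'_i<c_i$ for all $i\leq D-1$.
\end{lemma}
\begin{proof}
If all axes are short, take $a'=a$. Otherwise set the largest axis aside, to serve as $R$ in Lemma \ref{move}. We keep the other $D-1$ axes in three lists: \emph{finished}, \emph{active} and \emph{waiting}. At the start the short axes are active and the others are waiting. When $i-1$ axes are finished, the following will hold:
\begin{itemize}
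\item the $j$-th finished axis is smaller than $c_j$;
\item every active axis is smaller than $c_i$;
\item the sum of $x^{-\sigma}$ over the active axes is at least $\sum_{j=i}^{D-1}(6/c_j)^\sigma$.
\end{itemize}
This is true at the start, by \eqref{budget}. As long as $i\leq D-1$, the last condition shows that there is an active axis $x$. There are three cases.

If $6x>c_i$, declare $x$ finished. The active sum drops by $x^{-\sigma}<(6/c_i)^\sigma$.

If $6x\leq c_i$ and some waiting axis $b$ is at least $6x$, use Lemma \ref{move} to replace $x,b$ by the active axes $2x,3x$. Both are smaller than $c_i$, and the active sum is unchanged.

If $6x\leq c_i$ and there is no such $b$, then all active and waiting axes are smaller than $c_i$. Declare them finished, in any order, and stop.

Each step either finishes an axis or removes a waiting one. So the process ends, with $D-1$ finished axes $a'_1,\ldots,a'_{D-1}$.
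\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
The volume inequality is necessary, because disjoint closed ellipsoids cannot cover the closed connected manifold $\Ol$.

For the converse, let $(c_i)$ be the sufficient sequence of Lemma \ref{second} if $D\geq3r$, and that of Lemma \ref{first} otherwise. We claim that
\begin{equation}\label{sum}
\sum_{i=1}^{D-1}(6w/c_i)^\sigma\leq20\,r^\sigma D^{1-\sigma}.
\end{equation}
If $D<3r$, the left side is less than $6^\sigma D<18^\sigma r^\sigma D^{1-\sigma}$. If $D\geq3r$, then
$$\sum_{i=1}^{D-1}(w/c_i)^\sigma\leq1+r+\int_r^D(r/t)^\sigma dt=1+r+\frac{r^\sigma D^{1-\sigma}-r}{1-\sigma}\leq\frac{r^\sigma D^{1-\sigma}}{1-\sigma}.$$
Since $0.78<\sigma<0.79$, we have $6^\sigma/(1-\sigma)<20$. This proves \eqref{sum}.

Now consider one of the ellipsoids $E_l$. If it has at least $D-1$ short axes, put $E'_l=E_l$, with its axes in increasing order. Otherwise it has at least $20\,r^\sigma D^{1-\sigma}$ short axes, each with $(w/a_i)^\sigma>1$. By \eqref{sum} it satisfies \eqref{budget}, and we let $E'_l$ be the ellipsoid given by Lemma \ref{tree}. In both cases $\Vol E'_l=\Vol E_l$, and the $i$-th axis of $E'_l$ is smaller than $c_i$ for $i\leq D-1$.

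Multiply all axes by a factor $t>1$ close to $1$. Since $(c_i)$ is sufficient, the enlarged ellipsoids $E'_l$ embed disjointly into $\Ol$. Each $E_l$ is a compact subset of the interior of its own enlargement, so it embeds into the enlarged $E'_l$.
\end{proof}

\begin{remark}\label{weights}
The proof shows that, for any of the ellipsoids, the hypothesis on the number of short axes can be replaced by
$$\sum_{a_i<w}(w/a_i)^\sigma\geq20\,r^\sigma D^{1-\sigma}.$$
For example, a single axis $a_1\leq w/(45\,r\,D^{0.27})$ is enough.
\end{remark}

\section{Examples and the number of short axes}\label{examples}
The excluded orbits do not satisfy the conclusion of Theorem \ref{main}, even for balls. In $\bb{CP}^D$ with $D\geq2$, two balls of capacity slightly above $w/2$ satisfy the volume inequality but violate Gromov's two-ball theorem \cite{G}. In $\Gr(2,4)$, three balls of capacity slightly above $2w/3$ satisfy it, but are obstructed in the same way by the conic through their centers.

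The number of short axes must also depend on $r$.

\begin{proposition}\label{lower}
Let $\Ol=\Gr(k,n)$ with $2\leq k\leq n-2$. There is an ellipsoid with $n-2$ short axes and volume less than $\Vol\Ol$ that does not embed into $\Ol$.
\end{proposition}
\begin{proof}
Take $w=1$, so that $D!\Vol\Ol\geq2$ is the degree. Fix $b>1$ with $b^D<2$. Let $E_\epsilon$ have its first $n-2$ axes equal to $1-\epsilon$ and the others equal to $b$. Suppose that $E_\epsilon$ embeds for all small $\epsilon>0$, and choose a compatible almost complex structure $J$ that is standard on the image.

Lines have the least positive area, so spheres in their class are simple and cannot bubble. For regular $J$, those through the center of $E_\epsilon$ therefore form a closed manifold of real dimension $2(n-2)$, whose cobordism class is independent of $J$ \cite{MS}. The derivatives of $z_1,\ldots,z_{n-2}$ at the marked point give a section of $n-2$ copies of the cotangent line. For the integrable structure this manifold is $\bb{CP}^{k-1}\times\bb{CP}^{n-k-1}$ and the cotangent line is $\cc{O}(1,1)$. So the Euler number is $\binom{n-2}{k-1}\neq0$. By compactness, for our $J$ there is a sphere of area $1$ through the center along which these $n-2$ derivatives vanish.

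Its part in $E^\circ_\epsilon$ is an analytic curve $C_\epsilon$. By Bishop's compactness theorem, a subsequence converges as $\epsilon\to0$ to an analytic cycle $C$ in $E^\circ_0$, through $0$ and of area at most $1$. The set $E^\circ_0$ contains the open ball of capacity $1$. By the equality case of the monotonicity inequality, $C$ meets this ball in a linear disc of multiplicity one. Hence near $0$ the curves $C_\epsilon$ are smooth and converge together with their tangent lines. The disc therefore lies in $\{z_1=\ldots=z_{n-2}=0\}$. Its continuation in $E^\circ_0$ is part of $C$ and has area $b>1$, a contradiction.
\end{proof}

The table compares, for some orbits, the number of short axes known to be necessary with a number that Theorem \ref{main} shows to be enough.

\begin{center}
\begin{tabular}{l|c|c||c|c}
\hline
orbit & $D$ & $r$ & necessary & enough\\ \hline\hline
generic, $n=3$ & $3$ & $2$ & $1$ & $2$\\ \hline
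generic, $n=20$ & $190$ & $2$ & $1$ & $106$\\ \hline
generic, $n=100$ & $4950$ & $2$ & $1$ & $210$\\ \hline
generic, $n=1000$ & $499500$ & $2$ & $1$ & $559$\\ \hline
$\Gr(2,5)$ & $6$ & $5$ & $4$ & $5$\\ \hline
$\Gr(k,n)$, $2\leq k\leq n-2$, $n\geq5$ & $k(n-k)$ & $n$ & $n-1$ & $\lceil20\,n\,k^{1-\sigma}\rceil$\\ \hline
\end{tabular}
\end{center}

\medskip
For generic orbits of $U(3)$ and for $\Gr(2,5)$, the theorem reaches the expected value $m=r$. We do not know whether $r$ short axes, or a constant multiple of $r$, are enough in general.

\end{document}
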